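\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Tsaw}{T_{\mathrm{saw}}}

\title{A Computer-Free Bound on the Phase Transition\\ for the Hard-Core Model in 2 Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the critical activity $\lambda_c(\Z^2)$ for uniqueness of the Gibbs measure of the hard-core model on the square lattice. Vera, Vigoda and Yang (2013) proved that $\lambda_c(\Z^2)>2.48$ by solving a large linear program. Sinclair, Srivastava, \v{S}tefankovi\v{c} and Yin (2014) reached $2.538$, again with a computer. Both proofs analyze Weitz's tree of self-avoiding walks. We give a short, self-contained proof that $\lambda_c(\Z^2)>2.48$ which can be checked by hand. It replaces Weitz's tree by a recurrence that removes a whole unit square at each step. Only three local shapes have to be distinguished, and strong spatial mixing follows from four elementary inequalities. We also verify by hand the companion result of Vera et al.\ that strong spatial mixing fails on Weitz's tree when $\lambda>3.4$.
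\end{abstract}

\section{Introduction}

In the hard-core model, particles sit on the vertices of a graph and no two of them may be adjacent. Given a finite graph $G$ and an activity $\lambda>0$, the Gibbs distribution gives an independent set $\sigma$ probability $\lambda^{|\sigma|}/Z(G)$, where the normalizing constant $Z(G)$ is the partition function. The vertices in $\sigma$ are called occupied.

On $\Z^2$ the basic question is whether a distant boundary is felt at the origin. Take the box $[-L,L]^2$, and occupy either the even or the odd sites of its boundary. The infinite-volume Gibbs measure is unique exactly when the difference between the two resulting marginals at the origin tends to $0$ as $L\to\infty$ \cite{BS}. We write $\lambda_c(\Z^2)$ for the supremum of those $\Lambda$ such that uniqueness holds for all $\lambda\le\Lambda$. Series expansions predict $\lambda_c(\Z^2)\approx3.796$ \cite{BET}, and non-uniqueness is known for $\lambda>5.3506$ \cite{BCGRT}.

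The best lower bounds all establish strong spatial mixing (SSM) on the tree of self-avoiding walks $\Tsaw^\sigma(\Z^2)$, which depends on an ordering $\sigma_w$ of the neighbors of each site $w$. Weitz \cite{Weitz} introduced this tree and obtained $\lambda_c(\Z^2)\ge27/16$. Restrepo et al.\ \cite{RSTVY} sorted its vertices into $922$ types, used a separate potential function for each type, and obtained $2.388$. Vera, Vigoda and Yang \cite{VVY} found better potential functions by linear programming and obtained $2.48$. Sinclair et al.\ \cite{SSSY} proved a general criterion for SSM in terms of the connective constant. It gives $2.082$ from a published bound on the connective constant of $\Z^2$, and $2.538$ from a computer-assisted bound on the growth rate of Weitz's tree. We know of no larger bound.

Our main contribution is a proof of the bound of \cite{VVY} that uses neither a computer nor any earlier theorem on decay of correlations.

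\begin{theorem}\label{thm:main}
There is $\lambda_0>2.48$ such that SSM holds on $\Z^2$ for all $\lambda\le\lambda_0$. In particular, $\lambda_c(\Z^2)>2.48$.
\end{theorem}

Call a site a \emph{corner} of a region if two perpendicular neighbors of it lie outside the region. A finite region can be dismantled from the outside by deleting corners, so it is enough to show that deleting a corner has little effect far away. The remaining neighbors of a corner lie on a single unit square, or \emph{plaquette}. One step of inclusion--exclusion on this plaquette expresses the effect of the corner through the effects of the other three sites, and these are corners of smaller regions. We show that this recurrence contracts.

The recurrence has the same algebraic form as the classical one on a cactus (Husimi tree) of squares, which physicists use as an approximation to the lattice; see, e.g., \cite{Pretti}. We make it exact on $\Z^2$ by deleting sites one after another, as Weitz does. The idea of proving contraction with one potential function per type is taken from \cite{RSTVY,VVY}.

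Vera et al.\ also proved a limit on what Weitz's tree can give. Call $\sigma$ \emph{homogeneous} if it orders the four directions in the same way at every site.

\begin{theorem}\label{thm:tree}
SSM fails on $\Tsaw^\sigma(\Z^2)$ for every $\sigma$ when $\lambda>3.4$, and for every homogeneous $\sigma$ when $\lambda>3$.
\end{theorem}

For this result we keep their two subtrees, and only replace their numerical work by a short calculation.

Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:rec} derives the recurrence and states a contraction condition, which is verified in Section~\ref{sec:verify} and shown to imply SSM in Section~\ref{sec:ssm}. This proves Theorem~\ref{thm:main}. Theorem~\ref{thm:tree} is proved independently in Section~\ref{sec:tree}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definition of SSM}

\begin{definition}[Strong Spatial Mixing]
SSM holds on an infinite graph $\Gamma$ at activity $\lambda$ if there are $c<\infty$ and $\theta<1$ with the following property. Let $G$ be a finite induced subgraph, let $o$ be a vertex of $G$, and fix two feasible configurations on a set $S$ of vertices of $G$ that agree outside $S'\subset S$. Then the two conditional probabilities that $o$ is occupied differ by at most $c\,\theta^{\dist(o,S')}$, where $\dist$ is the distance in $\Gamma$.
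\end{definition}

SSM on $\Z^2$ implies uniqueness, since the even and odd boundary conditions on $[-L,L]^2$ differ only at distance at least $L$ from the origin.

\subsection{Ratios and Influences}

A \emph{region} is a finite set $G\subset\Z^2$, viewed as an induced subgraph. We write $G-v$ for $G\setminus\{v\}$, whether or not $v\in G$. Fix a site $o$, and let $q(G)$ be the probability that $o$ is occupied in the Gibbs distribution on $G$ (so $q(G)=0$ if $o\notin G$). The \emph{ratio} and the \emph{influence} of a site $v$ are
\[
R(G,v)=\frac{Z(G)}{Z(G-v)}-1,\qquad I(G,v)=|q(G)-q(G-v)|.
\]
Both vanish if $v\notin G$. If $v\in G$, then $R(G,v)$ is $\lambda$ times the probability in $G-v$ that no neighbor of $v$ is occupied. Hence $0\le R(G,v)\le\lambda$.

\section{Plaquette Approach for Proving SSM}\label{sec:rec}

\subsection{The Recurrence}

Let $v$ be a corner of $G$. By a symmetry of the lattice, choose coordinates in which $v=(0,0)$ and $(-1,0),(0,-1)\notin G$. Put $v_1=(1,0)$, $v_2=(0,1)$, $v_3=(1,1)$ and $H=G-v$. The \emph{children} of $(G,v)$ are the three pairs $(G_i,v_i)$, where
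\[
G_1=H-v_3,\qquad G_2=H-v_3-v_1,\qquad G_3=H-v_1-v_2.
\]

\begin{lemma}\label{lem:rec}
Let $v\in G$ be a corner, $v\ne o$, with ratio $R$ and influence $I$. Let its children have ratios $x,y,z$ and influences $I_1,I_2,I_3$, and put $m=(1+x)(1+y)-1$. Then $I\le R/(1+R)$, and
\begin{equation}\label{eq:rec}
R=\frac{\lambda(1+z)}{1+z+m},\qquad
I\le\frac{R}{1+R}\cdot\frac{(1+m)(I_1+I_2)+mI_3}{1+z+m}.
\end{equation}
\end{lemma}

\begin{proof}
The neighbors of $v$ in $G$ are among $v_1,v_2$. Conditioning on the state of $v$ therefore gives $R=\lambda Z(G_3)/Z(H)$ and $q(G)=(q(H)+Rq(G_3))/(1+R)$. Thus
\begin{equation}\label{eq:cond}
I=\frac{R}{1+R}\,|q(H)-q(G_3)|\le\frac R{1+R}.
\end{equation}

Let $G_0=H-v_1-v_2-v_3$. By the definition of the ratios, $Z(G_1)=(1+m)Z(G_0)$ and $Z(G_3)=(1+z)Z(G_0)$. Since $v_3$ is adjacent to $v_1$ and $v_2$, every independent set of $H$ lies in $G_1$ or in $G_3$. It lies in both exactly when it lies in $G_0$. Hence
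\[
Z(H)=Z(G_1)+Z(G_3)-Z(G_0)=(1+z+m)Z(G_0),
\]
which gives the formula for $R$. The same count, restricted to the independent sets that contain $o$, gives $(1+z+m)q(H)=(1+m)q(G_1)+(1+z)q(G_3)-q(G_0)$. Equivalently,
\[
(1+z+m)\bigl(q(H)-q(G_3)\bigr)=(1+m)\bigl(q(G_1)-q(G_0)\bigr)-m\bigl(q(G_3)-q(G_0)\bigr).
\]
Now use $|q(G_1)-q(G_0)|\le I_1+I_2$ and $|q(G_3)-q(G_0)|=I_3$, and substitute in \eqref{eq:cond}.
\end{proof}

\subsection{Types of Corners}

We say that $(G,v)$ has type $A$, $B$ or $C$ if, in suitable coordinates, the sites marked $\times$ in the corresponding picture lie outside $G$. Nothing is assumed about the other sites, so a pair may have several types.
\[
A:\ \begin{matrix}\cdot&v_2&v_3\\ \times&v&v_1\\ \cdot&\times&\cdot\end{matrix}
\qquad\qquad
B:\ \begin{matrix}\cdot&v_2&v_3\\ \times&v&v_1\\ \cdot&\times&\times\end{matrix}
\qquad\qquad
C:\ \begin{matrix}\cdot&v_2&v_3\\ \times&v&\times\\ \cdot&\times&\cdot\end{matrix}
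\]
Thus every corner has type $A$. In type $B$ we are also missing a diagonal site that is adjacent to exactly one of the two missing neighbors. In type $C$ three neighbors are missing.

The types of the children can be read from the pictures.
\begin{itemize}
\item The site $v_3$ has lost its neighbors $v_1$ and $v_2$, so it has type $A$.
\item The sites $v_1$ and $v_2$ have lost their neighbors $v$ and $v_3$. They are also missing the diagonal sites $(0,-1)$ and $(-1,0)$, respectively. So both have type $B$.
\item If $v$ has type $B$, then $v_1$ is missing a third neighbor $(1,-1)$, so it has type $C$.
\item If $v$ has type $C$, then $v_1\notin G$, so $x=I_1=0$.
\end{itemize}

We will carry two different bounds for a general corner, so we give type $A$ a second name $A'$. The following table lists, for each type $t$, the types $t_1,t_2,t_3$ of the children and a linear function $h_t(R)=a_t-b_tR$.
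\begin{center}
\begin{tabular}{|c|ccc|l|l|}
\hline
$t$&$t_1$&$t_2$&$t_3$&$h_t(R)$&$a_t-2.48\,b_t$\\
\hline\hline
$A$&$B$&$B$&$A$&$2.6-0.64R$&$1.0128$\\
$A'$&$B$&$B$&$A'$&$2.04$&$2.04$\\
$B$&$C$&$B$&$A$&$2.7-R$&$0.22$\\
$C$&--&$B$&$A'$&$1.1-0.09R$&$0.8768$\\
\hline
\end{tabular}
\end{center}
Note that $h_t\ge1/5$ on $[0,2.5]$ for every $t$.

\subsection{Contraction Principle}

We measure the influence of a corner of type $t$ against the potential function
\[
\Psi_t(R)=\frac{R}{1+R}\,h_t(R).
\]
The \emph{contraction condition} at $\lambda$ is that
\begin{equation}\label{eq:con}
(1+m)\bigl(\Psi_{t_1}(x)+\Psi_{t_2}(y)\bigr)+m\Psi_{t_3}(z)<a_tm+(a_t-\lambda b_t)(1+z)
\end{equation}
for each of the four types $t$ and all $x,y,z\in[0,2.5]$, where $m=x+y+xy$. For $t=C$ we take $x=0$ and omit the term $\Psi_{t_1}(x)$. Theorem~\ref{thm:main} is the combination of the next two lemmas.

\begin{lemma}\label{lem:verify}
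The contraction condition holds at $\lambda=2.48$.
\end{lemma}

\begin{lemma}\label{lem:ssm}
If the contraction condition holds at $\lambda=2.48$, then there is $\lambda_0>2.48$ such that SSM holds on $\Z^2$ for all $\lambda\le\lambda_0$.
\end{lemma}

\section{Four Inequalities for Lower Bounding the SSM Threshold}\label{sec:verify}

\subsection{Proof of Lemma \ref{lem:verify}}

Write $P=1+z$ and $U=(1+m)(\Psi_{t_1}(x)+\Psi_{t_2}(y))$. If $m=0$, the left side of \eqref{eq:con} is zero and the right side is positive, so assume $m>0$. We use the identities
\[
\Psi_{A'}(z)=2.04-\frac{2.04}{P},\qquad
\Psi_A(z)=3.88-\frac{3.24}{P}-0.64P=1-\frac{(1-0.8z)^2}{P}.
\]
All decimals below are exact. \emph{Each quadratic in square brackets has negative discriminant and is therefore positive.}

\paragraph{Type $C$.}
Here $m=y$ and $U=y(2.7-y)$, so \eqref{eq:con} reads
\[
3.64y<y^2+\frac{2.04y}{P}+0.8768P.
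\]
This follows from the AM--GM inequality for three terms, because $3.64^3<48.25<27\cdot2.04\cdot0.8768$.

\paragraph{Type $A'$.}
Define $r\in(0,2.5]$ by $(1+r)^2=(1+x)(1+y)$, so that $m=r(r+2)$. The function $\Psi_B(x)=4.7-3.7/(1+x)-(1+x)$ is concave in $\log(1+x)$. Therefore
\begin{equation}\label{eq:pair}
U\le2(1+r)^2\,\Psi_B(r)=2r(2.7+1.7r-r^2).
\end{equation}
Condition \eqref{eq:con} reads $U<2.04(m/P+P)$, and the right side is at least $4.08\sqrt m$. Adding $2r(r-1.2)^2$ to the bound \eqref{eq:pair} gives $U\le2r(4.14-0.7r)$. After squaring and dividing by $4r$, it remains to note that
\[
2.04^2(r+2)-r(4.14-0.7r)^2=0.49(3-r)(r-1)^2+\bigl[3.346r^2-9.548r+6.8532\bigr]>0.
\]

\paragraph{Type $A$.}
Condition \eqref{eq:con} reads
\[
U+1.28m<\frac{3.24m}{P}+(0.64m+1.0128)P.
\]
By AM--GM, the right side is at least $3.6\sqrt{m(0.64m+1.01)}$. The bound \eqref{eq:pair} applies again, so the left side is at most $r(7.96+4.68r-2r^2)$. Adding $2r(r-0.92)^2$ shows that this is at most $r(9.66+r)$. After squaring and dividing by $r$, it remains to note that
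\begin{multline*}
3.6^2(r+2)(0.64r^2+1.28r+1.01)-r(9.66+r)^2\\
=7.2944\,r(r-1)^2+\bigl[28.4464r^2-54.3428r+26.1792\bigr]>0.
\end{multline*}

\paragraph{Type $B$.}
Here $U=(1+y)x(1.1-0.09x)+(1+x)y(2.7-y)$. Condition \eqref{eq:con} is the inequality between the two ends of the chain
\begin{equation}\label{eq:chain}
U-1.7m\ \le\ \min\{0.13+0.3m,\ 0.46\}\ <\ \frac{m(1-0.8z)^2}{P}+0.22P.
\end{equation}

We begin with the second inequality. The middle term is affine in $m$ on $[0,1.1]$ and constant afterwards. The right side is affine and nondecreasing in $m$. So it suffices to check $m=0$, which is clear, and $m=1.1$, where $P$ times the difference is
\[
1.1(1-0.8z)^2+0.22(1+z)^2-0.46(1+z)=\bigl[0.924z^2-1.78z+0.86\bigr]>0.
\]

For the first inequality, expand:
\begin{align*}
0.13+2m-U&=\bigl[y^2-0.7y+0.13\bigr]+x\bigl[y^2-1.8y+0.9\bigr]+0.09x^2(1+y),\\
0.46+1.7m-U&=(1+x)y^2-(1+2.1x-0.09x^2)y+(0.46+0.6x+0.09x^2).
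\end{align*}
The first line is positive. The second is a quadratic in $y$, and it is positive because
\begin{multline*}
4(1+x)(0.46+0.6x+0.09x^2)-(1+2.1x-0.09x^2)^2\\
=x(3x-4)^2(0.0796-0.0009x)+\bigl[0.4548x^2-1.2336x+0.84\bigr]>0.
\end{multline*}
This proves \eqref{eq:chain}, and with it the lemma. \qed

\subsection{Comparison with Previous Approaches}

The calculation above takes the place of the linear program in \cite{VVY}. That program is built on $922$ types, reduced to $162$. It took days to solve, and its solution is supplied as a data file. The criterion of \cite{SSSY} needs no types: it gives SSM for $\lambda<\Delta^\Delta/(\Delta-1)^{\Delta+1}$, where $\Delta$ bounds the growth rate of Weitz's tree. To reach $2.48$, however, it needs $\Delta<2.46$, and this is the part that is done by computer.

Our types can be so few because the recurrence already accounts for half of the $4$-cycles. The plaquettes that it visits can be taken to be the black squares of a checkerboard, and Lemma~\ref{lem:rec} sums over each of them exactly. Types $B$ and $C$ only record progress around a white square.

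\section{Proof that Contraction Implies SSM}\label{sec:ssm}

\begin{proof}[Proof of Lemma \ref{lem:ssm}]
The inequalities \eqref{eq:con} are strict, their variables range over a compact set, and their right sides are continuous and nonincreasing in $\lambda$. So there are $\lambda_0\in(2.48,2.5]$ and $\gamma\in(0,1)$ such that, for all $\lambda\le\lambda_0$, the left side of \eqref{eq:con} is at most $\gamma$ times the right side. Fix such a $\lambda$. All ratios then lie in $[0,2.5]$.

We claim that if $(G,v)$ has type $t$ and $\dist(o,v)>2n$, then
\begin{equation}\label{eq:decay}
I(G,v)\le5\gamma^n\,\Psi_t\bigl(R(G,v)\bigr).
\end{equation}
This is trivial if $v\notin G$, so let $v\in G$ and $R=R(G,v)$. For $n=0$ the claim follows from $I(G,v)\le R/(1+R)$ and $h_t\ge1/5$. For $n\ge1$, the children are within distance $2$ of $v$, so by induction they satisfy \eqref{eq:decay} with $n-1$ in place of $n$. Then \eqref{eq:rec} and the choice of $\gamma$ give
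\[
I(G,v)\le5\gamma^{n}\,\frac{R}{1+R}\cdot\frac{a_tm+(a_t-\lambda b_t)(1+z)}{1+z+m}
=5\gamma^n\,\frac{R}{1+R}\,(a_t-b_tR),
\]
as claimed. Taking $t=A'$, we see that any corner at distance $j\ge1$ from $o$ has influence at most $11\gamma^{\lfloor(j-1)/2\rfloor}$.

Let $D_k$ be the set of sites within distance $k$ of $o$. Given a region $G$, delete the sites of $G\setminus D_k$ one at a time, always choosing a site farthest from $o$. Every site of $\Z^2$ has a horizontal and a vertical neighbor that are farther from $o$ than it is. Hence each site is a corner at the moment it is deleted. There are $4j$ sites at distance $j$ from $o$, so
\begin{equation}\label{eq:peel}
|q(G)-q(G\cap D_k)|\le\sum_{j>k}44j\,\gamma^{\lfloor(j-1)/2\rfloor}.
\end{equation}
This bound decays exponentially in $k$ and does not depend on $G$ or $o$.

Finally, conditioning on a configuration on $S$ amounts to deleting $S$ and the neighbors of its occupied sites. (We may assume $o\notin S$, as otherwise there is nothing to prove.) If two configurations differ only at distance at least $k+2$ from $o$, the two resulting regions have the same intersection with $D_k$. Applying \eqref{eq:peel} to both regions gives SSM.
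\end{proof}

\section{Upper Bound on the SSM Threshold of Weitz's Tree}\label{sec:tree}

\subsection{Two Subtrees}

The vertices of $\Tsaw^\sigma(\Z^2)$ are the self-avoiding walks $w_0w_1\cdots w_n$ from the origin with the following property: whenever $j\ge i+2$ and $w_j$ is adjacent to $w_i$, the site $w_j$ precedes $w_{i+1}$ in $\sigma_{w_i}$. The parent of a walk is obtained by removing its last step.

We recall the two subtrees of \cite{VVY}. If a self-avoiding walk never steps South, then such a site $w_j$ must be the North neighbor of $w_i$, and the walk must contain three consecutive steps $ENW$ or $WNE$. For homogeneous $\sigma$, rotate the lattice so that North comes first. Then Weitz's tree contains the tree $T_1$ of all self-avoiding walks with no South step. For arbitrary $\sigma$, it contains the tree $T_2$ of those walks in $T_1$ that avoid $ENW$ and $WNE$.

These trees are generated, from a root of type $1$, by the branching matrices
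\[
M_1=\begin{pmatrix}1&2\\1&1\end{pmatrix},\qquad
M_2=\begin{pmatrix}1&2&0\\0&1&1\\1&1&0\end{pmatrix},
\]
whose $(i,j)$ entry counts the children of type $j$ of a vertex of type $i$. A walk has type $2$ if its last step is horizontal. In $T_2$ it has type $3$ if it ends with $EN$ or $WN$. All other walks have type $1$.

\subsection{Proof of Theorem \ref{thm:tree}}

Let $T$ be one of the two subtrees and $M$ its matrix. On a tree, the ratio of a vertex in its own subtree is $\lambda\prod_w(1+R_w)^{-1}$, where $w$ runs over its children. In the coordinates $u_i=\log(1+R_i)$, indexed by types, this is the order-reversing map
\[
\Phi(u)_i=\log\bigl(1+\lambda e^{-(Mu)_i}\bigr).
\]
By Brouwer's theorem $\Phi$ has a fixed point $u^*>0$. Let $R_i^*$ be the corresponding ratios. It suffices to find a vector $\xi>0$ with
\begin{equation}\label{eq:unstable}
\frac{R_i^*}{1+R_i^*}\,(M\xi)_i>\xi_i\qquad\text{for all }i.
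\end{equation}

Indeed, the left side is minus the derivative of $\Phi_i$ at $u^*$ in the direction $\xi$. So for small $\varepsilon>0$,
\[
0\le u^*-\varepsilon\xi,\qquad \Phi(u^*-\varepsilon\xi)\ge u^*+\varepsilon\xi,\qquad \Phi(u^*+\varepsilon\xi)\le u^*-\varepsilon\xi.
\]
The iterates $\Phi^n(0)$ therefore lie alternately below $u^*-\varepsilon\xi$ and above $u^*+\varepsilon\xi$. This means that the root marginals of $T$ truncated at depths $n-1$ and $n$ stay a fixed distance apart. Both truncations arise from boundary conditions on the part of Weitz's tree of depth at most $n+1$. Fix all vertices outside $T$ to be unoccupied, and fix the vertices of $T$ at depth $n+1$ to be either all occupied or all unoccupied. Hence SSM fails.

For $M_1$, write $R^*=(a,b)$. The fixed point equations give $a=b/(1+b)$ and $\lambda=b(1+2b)$. If $\lambda>3$, then $b>1$ and $a>1/2$, so $\xi=(1,1)$ satisfies \eqref{eq:unstable}.

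For $M_2$, write $R^*=(a,b,c)$. The fixed point equations give
\[
c=a(1+b),\qquad \lambda=b(1+b)(1+c),\qquad \frac{b}{a(1+b)}+b-a=1.
\]
The left side of the last equation increases in $b$ and decreases in $a$. So $b$ is an increasing function of $a$, and at $a=0.61$ it lies in $(0.854,0.855)$. If $a\le0.61$, then $\lambda<0.855\cdot1.855\cdot2.132<3.4$. Thus $\lambda>3.4$ forces $a>0.61$, $b>0.854$ and $c>1.13$. Condition \eqref{eq:unstable} reads
\[
\xi_1<2a\xi_2,\qquad \xi_2<b\xi_3,\qquad \xi_3<\frac{c}{1+c}(\xi_1+\xi_2),
\]
and it is satisfied by $\xi=(1.22,\,1,\,1.175)$. \qed

\section{Conclusions}

Removing a plaquette at each step reduces the bound $\lambda_c(\Z^2)>2.48$ to one inclusion--exclusion identity and four inequalities. We chose the types and functions to keep the proof short, and we do not recover the computer-assisted value $2.538$ of \cite{SSSY}. Our types ignore all cycles longer than four. It would be interesting to know how far the same recurrence goes when it remembers more of the deleted sites, or when the plaquette is replaced by a larger block.

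\begin{thebibliography}{9}

\bibitem{BET}
R.~J. Baxter, I.~G. Enting and S.~K. Tsang.
Hard-square lattice gas.
\emph{J. Stat. Phys.} 22:465--489, 1980.

\bibitem{BS}
J.~van den Berg and J.~E. Steif.
Percolation and the hard-core lattice gas model.
\emph{Stochastic Process. Appl.} 49:179--197, 1994.

\bibitem{BCGRT}
A.~Blanca, Y.~Chen, D.~Galvin, D.~Randall and P.~Tetali.
Phase coexistence for the hard-core model on $\Z^2$.
\emph{Combin. Probab. Comput.} 28:1--22, 2019.

\bibitem{Pretti}
M.~Pretti.
A note on cactus trees: variational vs.\ recursive approach.
\emph{J. Stat. Phys.} 111:993--1015, 2003.

\bibitem{RSTVY}
R.~Restrepo, J.~Shin, P.~Tetali, E.~Vigoda and L.~Yang.
Improved mixing condition on the grid for counting and sampling independent sets.
In \emph{Proc. 52nd FOCS}, 140--149, 2011. arXiv:1105.0914.

\bibitem{SSSY}
A.~Sinclair, P.~Srivastava, D.~\v{S}tefankovi\v{c} and Y.~Yin.
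Spatial mixing and the connective constant: optimal bounds.
arXiv:1410.2595, 2014.

\bibitem{VVY}
J.~C. Vera, E.~Vigoda and L.~Yang.
Improved bounds on the phase transition for the hard-core model in 2-dimensions.
arXiv:1306.0431, 2013.

\bibitem{Weitz}
D.~Weitz.
Counting independent sets up to the tree threshold.
In \emph{Proc. 38th STOC}, 140--149, 2006.

\end{thebibliography}

\end{document}
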